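# The word problem, the subgroups and the isomorphism type of the Griffiths group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogopolski and Zastrow solved the word problem in the fundamental group and first homology group of Griffiths' space $Y$, and deduced that $\pi_1(Y)$ contains $\mathbb Q$. We strengthen their solution to an explicit description of $\pi_1(Y)$, and of a large class of related groups, as a direct limit of free groups. Combined with a structure theorem for locally free groups, this characterizes $\pi_1(Y)$ as the unique saturated locally free group of cardinality $\mathfrak c=2^{\aleph_0}$. It follows that a group embeds in $\pi_1(Y)$ if and only if it is locally free and has cardinality at most $\mathfrak c$. It also follows that archipelago groups are classified by their cardinality, which answers a question of Conner, Hojka and Meilstrup. All results hold in ZFC.

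## 1. Introduction

### 1.1 The groups

We use two kinds of alphabet. In both, every letter has a *level* $n\in\mathbb N$.

* **(F)** The letters of level $n$ are $a_n$ and $a_n^{-1}$, and $G_n=\langle a_n\rangle\cong\mathbb Z$.
* **(G)** The $G_n$ are arbitrary nontrivial groups, and the letters of level $n$ are the nontrivial elements of $G_n$.

A *word* is a linearly ordered family of letters with finitely many letters of each level. Words are taken up to order isomorphism, written $\equiv$. Subwords are restrictions to intervals, and juxtaposition denotes concatenation.

Two words are equivalent if, for every $n$, deleting the letters of level $>n$ gives the same element of $G_0*\dots*G_n$. The classes form a group $\mathcal W$. A word is *reduced* if no nonempty subword is trivial in $\mathcal W$ and, in case (G), no two adjacent letters have the same level.

Let $\mathcal N$ be a set of reduced words closed under subwords and inversion. Call $\mathcal N$ *full* if it contains all one-letter words. **In case (G) we always assume that $\mathcal N$ is full.** Put
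$$\Gamma(\mathcal N)=\mathcal W/\langle\!\langle\mathcal N\rangle\!\rangle,$$
and write $[U]$ for the image of a word $U$. The main examples are the following.

* In case (F), $\mathcal N=\emptyset$ gives the fundamental group of the Hawaiian earring.
* In case (F), let $\mathcal N$ consist of the reduced words whose levels are all even or all odd. This gives $\pi_1(Y)$, where $Y$ is Griffiths' space [BZ, Theorem 3.4].
* In case (G), let $\mathcal N$ consist of the words of length at most one. This gives the *archipelago group* $\mathcal A(G_n)$ of [CHM]. We write $\mathcal A(G)$ when all $G_n$ equal $G$. The group $\mathcal A(\mathbb Z)$ is the fundamental group of the harmonic archipelago.

### 1.2 Previous results

Bogopolski and Zastrow [BZ, Theorems 8.1–8.3] proved that equality of two words in $\pi_1(Y)$, in $H_1(Y)$, or in the first homology of the earring is witnessed by finitely many explicit transformations. For the earring see also [CC, Theorem 6.1]. They deduced that $\mathbb Q$ embeds in $\pi_1(Y)$.

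The strongest later results on these groups known to me are as follows.

* Hojka [Ho] proved that every **countable** locally free group embeds in $\mathcal A(\mathbb Z)$. Herfort and Hojka [HH] proved that all archipelago groups are locally free.
* Corson [C1, C2, C3] proved that $\pi_1(Y)$ is isomorphic to the fundamental group of the $\kappa$-fold Griffiths cone for $2\le\kappa\le\mathfrak c$. He also proved that it is isomorphic to $\mathcal A(G_n)$ whenever $1<|G_n|\le \mathfrak c$ and the $G_n$ have **no involutions**. In particular, $\pi_1(Y)$ is locally free and contains all countable locally free groups.

Whether $\mathcal A(\mathbb Z/2)\cong\mathcal A(\mathbb Z)$ is Question 1 of [CHM]. The problem of removing the hypothesis on involutions is recorded as open in [C3].

### 1.3 New results

For a word $U$, let $\nu(U)\in\mathbb Q^{\mathbb N}$ be the vector whose $n$-th entry is the number of letters of level $n$ in $U$. Let $E$ be a finite-dimensional subspace of $\mathbb Q^{\mathbb N}$.

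An *$E$-word* is a reduced word $U$ with $\nu(U)\in E$. An *$E$-cut* of $U$ is a decomposition $U\equiv U'U''$ with $\nu(U')\in E$. An *$E$-atom* is a nonempty $E$-word with only the two trivial $E$-cuts. We shall see that an $E$-word has finitely many $E$-cuts, so it is canonically a finite concatenation of atoms.

An atom $B$ is *essential* if $B\notin\mathcal N$ and $B\not\equiv B^{-1}$. Let $F_E$ be the free group on the essential $E$-atoms, with $B^{-1}$ serving as the inverse of $B$. For an $E$-word $U$, let $U_E\in F_E$ be the product, in order, of its essential atoms.

**Theorem A (word problem).** *Let $\Gamma=\Gamma(\mathcal N)$. The maps $U_E\mapsto U_{E'}$, for $E\subseteq E'$, define a direct system of free groups, and $U_E\mapsto[U]$ induces an isomorphism $\varinjlim F_E\cong\Gamma$. Moreover:*

1. *Given reduced words $U_1,\dots,U_k$, there is a single $E$ such that the $[U_i]$ satisfy exactly the same relations in $\Gamma$ as the finite words $(U_i)_E$ do in $F_E$, and likewise in the abelianizations. In particular, $\Gamma$ is locally free.*
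2. *Let $\mathfrak V$ be any variety of groups. Reduced words $U,V$ are equal (respectively, conjugate) in $\Gamma/\mathfrak V(\Gamma)$ if and only if, for some $E$, the finite words $U_E,V_E$ are equal (respectively, conjugate) in $F_E/\mathfrak V(F_E)$.*

Theorems 8.1–8.3 of [BZ] follow from part 2, applied to the varieties of all groups and of abelian groups.

Let $L$ be a locally free group. Call $H\le L$ a *local free factor*, written $H\preceq L$, if $H\cap K$ is a free factor of $K$ for every finitely generated $K\le L$. Call an embedding *strong* if its image is a local free factor.

A locally free group $\Gamma$ of uncountable cardinality $\lambda$ is *saturated* if the following holds. Whenever $L$ is locally free, $H\preceq L$, $|H|<\lambda$ and $|L|\le\lambda$, every strong embedding $H\to\Gamma$ extends to a strong embedding $L\to\Gamma$.

**Theorem B (isomorphism type).**

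1. *If $\mathcal N$ is full and $\Gamma(\mathcal N)\ne1$, then $\Gamma(\mathcal N)$ is saturated, of cardinality $\min_n\prod_{i\ge n}|G_i|$.*
2. *Two saturated locally free groups of the same cardinality $\lambda$ are isomorphic. Every isomorphism between local free factors of cardinality $<\lambda$ extends to an isomorphism of the two groups.*
3. *A saturated locally free group of uncountable cardinality $\lambda$ exists if and only if $\lambda^{\aleph_0}=\lambda$.*

**Corollary C.**

1. *A group $L$ embeds in $\pi_1(Y)$ if and only if $L$ is locally free and $|L|\le\mathfrak c$. The embedding can be chosen to be injective on conjugacy classes and to induce an injection $L^{\mathrm{ab}}\to H_1(Y)$.*
2. *Two archipelago groups are isomorphic if and only if they have the same cardinality. If $1<|G_n|\le\mathfrak c$ for all $n$, then $\mathcal A(G_n)\cong\pi_1(Y)$. In particular, $\mathcal A(\mathbb Z/2)\cong\mathcal A(\mathbb Z)$.*

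The passage from countable to uncountable groups rests on the following theorem, which does not involve infinite words.

**Theorem D.** *Let $L$ be locally free, $H\preceq L$, and $S\subseteq L$ countable. Then there is a countable subgroup $C\supseteq S$ such that $\langle H,C\rangle\preceq L$.*

Several ideas used below come from earlier work. Solving infinite systems of equations by nested words goes back to Higman [Hi] and is used in [BZ, Ho, HH]. Corson's proofs use a transfinite back-and-forth construction, together with the principle that fewer than $\mathfrak c$ words leave room for a new one. Saturation is meant in the sense of Jónsson's homogeneous universal structures [J]. For algebraic extensions of free groups, which appear in Lemma 4.2, see [MVW].

## 2. Local free factors

We use the following consequence of the Kurosh subgroup theorem:

**(K)** If $A$ is a free factor of a group $B$ and $K\le B$, then $A\cap K$ is a free factor of $K$.

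A proper free factor of a finitely generated free group has smaller rank. Together with (K), this shows that the free factors of such a group satisfy both chain conditions. They are therefore closed under directed unions and, by (K), under arbitrary intersections. We also use that an epimorphism between free groups of the same finite rank is an isomorphism.

**Lemma 2.1.** *Let $L$ be locally free.*

1. *The relation $\preceq$ is transitive. If $H\preceq L$ and $M\le L$, then $H\cap M\preceq M$.*
2. *Intersections and directed unions of local free factors are local free factors. Hence every $S\subseteq L$ lies in a smallest local free factor $\operatorname{cl}_L(S)$.*
3. *Let $H\le L$. Suppose that for every finitely generated $K\le L$ and every finite $A\subseteq H\cap K$, some free factor $J$ of $K$ satisfies $A\subseteq J\subseteq H$. Then $H\preceq L$.*

*Proof.* Parts 1 and 2 follow from the definition and the preceding remarks. In part 3, $H\cap K$ is the directed union of the free factors $\operatorname{cl}_K(A)$ of $K$. ∎

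**Lemma 2.2.** *If $H\preceq L$ and $S\subseteq L$ is finite, then $\langle H,S\rangle=H*F$ for a finitely generated free group $F$.*

*Proof.* For finitely generated $A\le H$, put
$$K_A=\langle A,S\rangle,\qquad H_A=H\cap K_A,\qquad Q_A=K_A/\langle\!\langle H_A\rangle\!\rangle .$$
The group $Q_A$ is free and is generated by the image of $S$. So $Q_A\to Q_{A'}$ is onto whenever $A\le A'$. Choose $A$ with $\operatorname{rank}Q_A$ minimal, and write $K_A=H_A*F$.

For $A'\ge A$, the group $K_{A'}$ is generated by $H_{A'}$ and $F$. Its rank is
$$\operatorname{rank}H_{A'}+\operatorname{rank}Q_{A'}=\operatorname{rank}H_{A'}+\operatorname{rank}F.$$
Hence $K_{A'}=H_{A'}*F$. Take the union over all $A'$. ∎

**Lemma 2.3.** *Let $H\preceq L$.*

1. *If $M$ is a locally free group containing $H$, then $M*_HL$ is locally free and $M\preceq M*_HL$.*
2. *Elements of $H$ that are conjugate in $L$ are conjugate in $H$. For every variety $\mathfrak V$, the map $H/\mathfrak V(H)\to L/\mathfrak V(L)$ is injective.*

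*Proof.* (1) By Lemma 2.2, the amalgam is a directed union of groups $M*_H(H*F)=M*F$. These are locally free and have $M$ as a free factor. Apply (K).

(2) A conjugacy, or membership in $\mathfrak V(L)$, is witnessed by finitely many elements. These lie in some $H*F$, which retracts onto $H$. ∎

## 3. The word problem

We use the basic facts on reduced words [E, Theorem 1.4 and Corollary 1.7]; see also [BZ, §2] for case (F) and [C2, §2] for case (G). Every element of $\mathcal W$ has a unique reduced representative. If $U$ and $V$ are reduced, then there are decompositions
$$U\equiv A\,s\,X,\qquad V\equiv X^{-1}\,t\,B$$
such that the reduced form of $UV$ is $A\,r\,B$. Here $r,s,t$ are either all empty or, in case (G) only, single letters.

Consequently, a function $f$ from reduced words to a group induces a homomorphism on $\Gamma=\Gamma(\mathcal N)$ provided that
$$f(UV)=f(U)f(V)\ \text{ when $UV$ is reduced},\qquad f(U^{-1})=f(U)^{-1},\qquad f|_{\mathcal N}=1. \tag{3.1}$$
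Indeed, in the notation above, both $f(U)f(V)$ and $f(ArB)$ equal $f(A)f(B)$.

**Lemma 3.1.** *If $U\equiv U^{-1}$, then $U\equiv BcB^{-1}$, where $c$ is empty or is a letter of order two. Hence $[U]=1$, and at most one level occurs an odd number of times in $U$.*

*Proof.* There is an order-reversing bijection $\phi$ of the positions of $U$ that inverts letters. It reverses the finite set of positions of each level, so $\phi^2=1$. It has at most one fixed point. Let $B$ be the subword on $\{i:i<\phi(i)\}$, and let $c$ be the letter at the fixed point, if there is one. Letters of order two occur only in case (G), where they belong to $\mathcal N$. ∎

**Proof of Theorem A.** Since $E$ is finite-dimensional, there is $N$ such that the projection of $E$ to the first $N$ coordinates is injective. So every nonempty $E$-word contains a letter of level $<N$. The subword between two distinct $E$-cuts is a nonempty $E$-word. Therefore an $E$-word has only finitely many $E$-cuts, and the pieces between consecutive cuts are atoms.

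If $U$, $V$ and $UV$ are $E$-words, the $E$-cuts of $UV$ are those coming from $U$ and from $V$. Inversion reverses the factorization into atoms. Thus
$$(UV)_E=U_EV_E,\qquad (U^{-1})_E=(U_E)^{-1}. \tag{3.2}$$
If an $E$-word $U$ lies in $\mathcal N$, so do its atoms, and $U_E=1$. If $U\equiv U^{-1}$, then $U_E=1$ by (3.2), because $F_E$ is torsion-free.

For $E\subseteq E'$, define $F_E\to F_{E'}$ on essential atoms by $B\mapsto B_{E'}$. By the previous paragraph, every inessential $E$-atom $B$ has $B_{E'}=1$. So this homomorphism sends $U_E$ to $U_{E'}$ for every $E$-word $U$, and we obtain a direct system.

Define $\theta_E:F_E\to\Gamma$ on essential atoms by $B\mapsto[B]$. By Lemma 3.1, inessential atoms are trivial in $\Gamma$, so $\theta_E(U_E)=[U]$. The $\theta_E$ therefore induce a homomorphism $\varinjlim F_E\to\Gamma$. Conversely, send a reduced word $U$ to the class of $U_E$, for any $E$ containing $\nu(U)$. This function satisfies (3.1), and it induces the inverse homomorphism.

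For part 1, let $K_E\le F_E$ be generated by the $(U_i)_E$. These groups are free of rank at most $k$, and the transition maps between them are onto. Choose $E$ with $\operatorname{rank}K_E$ minimal. All later transition maps are then isomorphisms, so $\theta_{E'}$ is injective on $K_{E'}$ for every $E'\supseteq E$. The same argument applies to the images in the free abelian groups $F_E^{\mathrm{ab}}$, whose direct limit is $\Gamma^{\mathrm{ab}}$. Take $E$ large enough for both.

Part 2 follows because $\Gamma/\mathfrak V(\Gamma)=\varinjlim F_E/\mathfrak V(F_E)$. ∎

The rank argument applies to any finite subset of any $F_{E_0}$. We record this for later use:

**(S)** Fix a finite subset of $F_{E_0}$, and let $K_E$ be the subgroup generated by its image in $F_E$. Then $\theta_E$ is injective on $K_E$ for all sufficiently large $E$.

**Remark.** The transformations of [BZ] are recovered as follows. In case (F) no atom is self-inverse, by Lemma 3.1. If $U_E=V_E$, delete from both words their finitely many atoms in $\mathcal N$; the resulting words have the same reduced form. If $U_E$ and $V_E$ agree in $F_E^{\mathrm{ab}}$, delete the atoms in $\mathcal N$, then delete pairs of mutually inverse atoms, and then permute the remaining atoms.

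## 4. Proof of Theorem D

### 4.1 Fixed subgroups

Let a finite group $Q$ act on a finitely generated free group $K$. We recall the standard realization of this action on a graph.

By [KPS], the finitely generated virtually free group $K\rtimes Q$ acts on a tree $T$, without inversions and with finite vertex stabilizers. The group $Q$ fixes a vertex, and $K$ acts freely. So $Q$ acts on the graph $X=K\backslash T$ fixing a vertex $v$, and $\pi_1(X,v)=K$ equivariantly.

For $\sigma\in Q$, let $X^\sigma$ be the component containing $v$ of the subgraph fixed pointwise by $\sigma$. Uniqueness of reduced edge paths gives
$$\operatorname{Fix}_K(\sigma)=\pi_1(X^\sigma,v).$$
In particular, $\operatorname{Fix}_K(\sigma)$ is a free factor of $K$. This is the theorem of Dyer and Scott [DS].

**Lemma 4.1.** *Let $\sigma,\tau$ be commuting automorphisms of a locally free group $L$, with $\sigma^2=\tau^2=1$. Suppose that every $z\in\operatorname{Fix}\tau$ with $\sigma(z)=z^{-1}$ has the form $c\,\sigma(c)^{-1}$ with $c\in\operatorname{Fix}\tau$. Then*
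$$J:=\langle\operatorname{Fix}\sigma,\operatorname{Fix}\tau\rangle\preceq L.$$

*Proof.* We apply Lemma 2.1(3). Let $K_0\le L$ be finitely generated and let $A\subseteq J\cap K_0$ be finite. Choose a finitely generated $\langle\sigma,\tau\rangle$-invariant subgroup $K\supseteq K_0$ such that $A\subseteq\langle\operatorname{Fix}_K\sigma,\operatorname{Fix}_K\tau\rangle$. Realize the action on a graph $X$ as above.

The group $P=\pi_1(X^\sigma\cup X^\tau,v)$ is a free factor of $K$ containing $A$. It suffices to show that $P\subseteq J$, since $P\cap K_0$ is then the required free factor of $K_0$.

The group $P$ is generated by $\pi_1(X^\sigma,v)$, $\pi_1(X^\tau,v)$, and the loops $g=pq^{-1}$, where $p$ is a path in $X^\tau$ and $q$ is a path in $X^\sigma$, both from $v$ to a common vertex. For such a loop,
$$z:=g\,\sigma(g)^{-1}=p\,\sigma(p)^{-1}.$$
Since $\sigma$ preserves $X^\tau$, we have $z\in\operatorname{Fix}\tau$. Also $\sigma(z)=z^{-1}$. Hence $g\,\sigma(g)^{-1}=c\,\sigma(c)^{-1}$ for some $c\in\operatorname{Fix}\tau$. Then $c^{-1}g\in\operatorname{Fix}\sigma$, so $g\in J$. ∎

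### 4.2 The case $H=1$

**Lemma 4.2.** *If $L$ is locally free and $S\subseteq L$ is countable, then $\operatorname{cl}_L(S)$ is countable.*

*Proof.* By Lemma 2.1(2), we may assume that $S$ is finite. As $K$ ranges over the finitely generated subgroups containing $S$, the groups $\operatorname{cl}_K(S)$ increase with $K$, by (K). Their union is a local free factor of $L$: its intersection with a finitely generated $K_0$ is the directed union of the free factors $\operatorname{cl}_K(S)\cap K_0$ of $K_0$, for $K\supseteq K_0$.

Call a finitely generated subgroup containing $S$ *algebraic* if none of its proper free factors contains $S$. Each $\operatorname{cl}_K(S)$ is algebraic. It suffices to show that there are only countably many algebraic subgroups.

Suppose not. Choose a basis of each algebraic subgroup and express $S$ in it. There are only countably many possible ranks and expressions. So we obtain $r$, finite group words $w_s$ ($s\in S$), and an uncountable set $\Omega\subseteq L^r$ such that, for each $\mathbf x\in\Omega$, the group $\langle\mathbf x\rangle$ is algebraic and $w_s(\mathbf x)=s$ for all $s\in S$.

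Every finitely generated subgroup of $L$ embeds in $SL_2(\mathbb Q)$. Taking an ultraproduct, we embed $L$ in $SL_2(k)$ for a field $k$. The Zariski topology on $k^{4r}$ is Noetherian, so there is a minimal closed set meeting $\Omega$ in an uncountable set. Replace $\Omega$ by this intersection. Now every closed set either contains $\Omega$ or meets it in a countable set.

Let $\mathcal U$ be the countable set of finite group words $u$ in $2r$ variables that are not identically $1$ on $\Omega\times\Omega$. For $u\in\mathcal U$, the set
$$\{\mathbf x\in\Omega: u(\mathbf x,\mathbf y)=1\text{ for all }\mathbf y\in\Omega\}$$
is a proper relatively closed subset of $\Omega$, so it is countable. Choose $\mathbf x\in\Omega$ outside all these sets. Then each set $\{\mathbf y\in\Omega:u(\mathbf x,\mathbf y)=1\}$, for $u\in\mathcal U$, is countable. Choose $\mathbf y\in\Omega\setminus\{\mathbf x\}$ outside all of these.

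The relations satisfied by $(\mathbf x,\mathbf y)$ are exactly those that hold identically on $\Omega\times\Omega$. This set of relations is invariant under exchanging the two tuples. So $\mathbf x\leftrightarrow\mathbf y$ defines an automorphism $\sigma$ of order two of the free group $\langle\mathbf x,\mathbf y\rangle$. It fixes $S$ pointwise.

By the Dyer–Scott theorem and (K), $\operatorname{Fix}\sigma\cap\langle\mathbf x\rangle$ is a free factor of $\langle\mathbf x\rangle$ containing $S$. It therefore equals $\langle\mathbf x\rangle$. Hence $\mathbf x=\mathbf y$, a contradiction. ∎

### 4.3 The general case

Let $H\preceq L$ and let $S\subseteq L$ be countable. Form the double $D=L*_H\sigma L$, where $\sigma$ is the automorphism exchanging the two copies of $L$. It is locally free by Lemma 2.3. The normal form theorem gives $\operatorname{Fix}_D\sigma=H$.

Using Lemma 4.2 in $D$, choose countable subgroups $C_0\le C_1\le\cdots$ of $L$ with $S\subseteq C_0$ and
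$$\operatorname{cl}_D(C_i\cup\sigma C_i)\subseteq\langle C_{i+1},\sigma C_{i+1}\rangle .$$
Put $C=\bigcup C_i$, $B=C\cap H$ and $\widehat C=\langle C,\sigma C\rangle$. Then $\widehat C\preceq D$ by Lemma 2.1(2), and $\widehat C=C*_B\sigma C$ by the normal form theorem. We prove that $\langle H,C\rangle\preceq L$.

**Step 1.** *If $z\in\widehat C$ and $\sigma(z)=z^{-1}$, then $z=c\,\sigma(c)^{-1}$ for some $c\in\widehat C$.*

We induct on the length of $z$ in $C*_B\sigma C$. If $z\in B$, then $z=z^{-1}$, so $z=1$.

Otherwise, let $z=z_1\cdots z_n$ be a reduced expression. The equation $z\,\sigma(z)=1$ forces $z_n$ and $\sigma(z_1)$ to lie in the same factor, with $z_n\sigma(z_1)\in B$. In particular, $n\ge2$. The element $z'=z_1^{-1}z\,\sigma(z_1)$ is shorter than $z$ and satisfies $\sigma(z')=z'^{-1}$. By induction $z'=c'\sigma(c')^{-1}$, and we take $c=z_1c'$.

**Step 2.** Form a second double $\widetilde D=D*_{\widehat C}\tau D$, where $\tau$ exchanges the copies. It is locally free by Lemma 2.3, and $\operatorname{Fix}\tau=\widehat C$. Since $\widehat C$ is $\sigma$-invariant, $\sigma$ extends to $\widetilde D$, preserving each copy of $D$ and commuting with $\tau$. Step 1 and Lemma 4.1 give
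$$J:=\langle\widehat C,\operatorname{Fix}_{\widetilde D}\sigma\rangle\preceq\widetilde D .$$

**Step 3.** *We have $\operatorname{Fix}_{\widetilde D}\sigma=\langle H,\tau H\rangle$.*

Let $g$ be fixed by $\sigma$, and induct on its length $n$ in $D*_{\widehat C}\tau D$. If $n\le1$, then $g\in H\cup\tau H$.

Otherwise, let $g=g_1\cdots g_n$ be a reduced expression. The equation $g^{-1}\sigma(g)=1$ forces $z=g_1^{-1}\sigma(g_1)\in\widehat C$. Since $\sigma(z)=z^{-1}$, Step 1 gives $z=c\,\sigma(c)^{-1}$ with $c\in\widehat C$. Then $g_1c$ is fixed by $\sigma$ and lies in one factor, so $g_1c\in H\cup\tau H$. Apply the induction hypothesis to $(g_1c)^{-1}g$.

**Step 4.** Let $\pi:\widetilde D\to D\to L$ be the retraction obtained by folding both doubles. By Step 3, $\pi(J)=\langle H,C\rangle$. Hence
$$\langle H,C\rangle\subseteq J\cap L\subseteq\pi(J)=\langle H,C\rangle .$$
So $\langle H,C\rangle=J\cap L\preceq L$, by Lemma 2.1(1). This proves Theorem D. ∎

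## 5. Realizing countably generated extensions

In this section $\mathcal N$ is full, $\Gamma=\Gamma(\mathcal N)\neq1$, and
$$\lambda=\min_n\prod_{i\ge n}|G_i|\ \ge\ \mathfrak c .$$

Let $\mathcal R_n$ be the set of reduced words all of whose letters have level $\ge n$. Then $|\mathcal R_n|=\prod_{i\ge n}|G_i|$. The products $g_ng_{n+1}\cdots$ with $g_i\in G_i$ give the lower bound. For the upper bound, a word is determined by its ordered pattern of levels, for which there are at most $\mathfrak c$ choices, together with a finite sequence of letters at each level.

Removing the letters of level $<n$ from a reduced word $U$ cuts it into finitely many subwords. Since letters are trivial in $\Gamma$,
$$[U]\text{ is a finite product of classes of subwords of $U$ lying in }\mathcal R_n. \tag{5.1}$$
Thus each $\mathcal R_n$ generates $\Gamma$, and $|\Gamma|\le\lambda$.

**Proposition 5.1.** *Let $H\preceq\Gamma$ with $|H|<\lambda$. Let $M$ be a locally free group with $H\preceq M$, generated by $H$ and countably many further elements. Then the inclusion $H\to\Gamma$ extends to a strong embedding $M\to\Gamma$.*

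The proof represents the new generators by nested words. Into each we insert many *markers*, which are subwords that are trivial in $\Gamma$. A dimension count shows that some marker lies inside a single atom, and these atoms make the new generators part of a free basis.

*Proof.* Choose a reduced representative of each element of $H$. Let $\mathcal S$ be the set of all subwords of these representatives and of their inverses. Put
$$\Gamma_{\mathcal S}=\langle[U]:U\in\mathcal S\rangle,\qquad\widehat M=M*_H\Gamma_{\mathcal S}.$$
Since $H\preceq\Gamma_{\mathcal S}$, Lemma 2.3 shows that $\widehat M$ is locally free and $M\preceq\widehat M$. It therefore suffices to extend the inclusion $\Gamma_{\mathcal S}\to\Gamma$ to a strong embedding $\varphi:\widehat M\to\Gamma$.

By Lemma 2.2, $M$ is an ascending union of groups $H*F(X_n)$, with $X_n$ finite. So $\widehat M$ is the ascending union of the groups $\Gamma_{\mathcal S}*F(X_n)$. We treat the $X_n$ as disjoint sets of symbols naming elements of $\widehat M$.

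**Step 1: new words.** *For every $n$, the set $\mathcal R_n\setminus(\mathcal S\cup\mathcal N)$ is nonempty.*

Since $\mathcal R_{n+3}$ generates $\Gamma\ne1$, it contains a word $Z'\notin\mathcal N$. Fix letters $a,b,c$ of levels $n,n+1,n+2$. The words
$$a\,Z'\,b\,V\,c\qquad(V\in\mathcal R_{n+3})$$
are distinct, reduced, and not in $\mathcal N$. There are at least $\lambda$ of them, and each has a first and a last letter.

A word has countably many positions, so it has only countably many subwords with a first and a last letter. Thus $\mathcal S$ contains at most $|H|\cdot\aleph_0<\lambda$ such words. This proves the assertion.

**Step 2: the construction.** We make choices at stages $n=0,1,\dots$. At the start of stage $n$ we have an integer $\ell_n$ and a finite set $\mathcal D_n$ of words, beginning with $\ell_0=0$ and $\mathcal D_0=\emptyset$. Put
$$k_n=n+|\mathcal D_n|+|X_n|+1,\qquad \ell_{n+1}=\ell_n+2+2k_n|X_n| .$$
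Make the following choices.

* Choose a two-letter word $s_n$ whose letters have levels $\ell_n$ and $\ell_n+1$.
* Choose letters $e_{x,j},f_{x,j}$, for $x\in X_n$ and $1\le j\le k_n$, using each level in $[\ell_n+2,\ell_{n+1})$ exactly once.
* Choose $Z_n\in\mathcal R_{\ell_{n+1}}\setminus(\mathcal S\cup\mathcal N)$, by Step 1.
* For each $x\in X_n$, choose an expression $x=u_1\cdots u_r$ in $\widehat M$. Each $u_i$ is to be either $y^{\pm1}$ with $y\in X_{n+1}$, or $[C]$ with $C\in\mathcal S\cap\mathcal R_{\ell_{n+1}}$. This is possible by (5.1). Call the words $C$ that occur *constants*.

Obtain $\mathcal D_{n+1}$ from $\mathcal D_n$ by adding the two letters of $s_n$, all the letters $e_{x,j}$ and $f_{x,j}$, the word $Z_n$, and the constants just chosen.

Define the *markers*
$$D_{x,j}\equiv e_{x,j}\,Z_n\,f_{x,j}\,Z_n^{-1}.$$
Each marker is reduced, because any subword either lies in $Z_n^{\pm1}$ or contains a letter whose level occurs only once in the marker. Also $[D_{x,j}]=[s_n]=1$.

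We now define words $T_x\ (x\in X_n)$ satisfying
$$T_x\equiv s_n\,D_{x,1}\,s_n\cdots s_n\,D_{x,k_n}\,s_n\,W_1\,s_n\cdots s_n\,W_r\,s_n, \tag{5.2}$$
where $W_i\equiv T_y^{\pm1}$ if $u_i=y^{\pm1}$, and $W_i\equiv C$ if $u_i=[C]$.

To do so, regard the $T_y^{\pm1}$ as placeholders and substitute the right sides of (5.2), or their inverses, repeatedly. Take the union of the resulting increasing sequence of ordered sets of letter positions. The substitution of stage $m$ inserts finitely many words, all with levels $\ge\ell_m$, and $\ell_m\to\infty$. So every level occurs finitely often in the union, which is therefore a word. These words satisfy (5.2), and for $x\in X_n$ all letters of $T_x$ have level $\ge\ell_n$.

*Each $T_x$ is reduced.* Suppose that a nonempty subword $W$ violates reducedness. That is, $W$ is trivial in $\mathcal W$ or, in case (G), consists of two letters of the same level. Since $\ell_n\to\infty$, there is a largest $n$ such that $W$ is a subword of $T_y^{\pm1}$ for some $y\in X_n$.

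If $W$ meets none of the displayed copies of $s_n^{\pm1}$, then $W^{\pm1}$ lies in a marker, a constant, or some $T_z$ with $z\in X_{n+1}$. Each of these is impossible. Otherwise, the letters of $W$ of level $\le\ell_n+1$ form a nonempty word whose levels alternate between $\ell_n$ and $\ell_n+1$. Then $W$ is nontrivial and does not consist of two letters of the same level. This is again a contradiction.

By (5.2), $[T_x]=[W_1]\cdots[W_r]$. So the homomorphisms $\Gamma_{\mathcal S}*F(X_n)\to\Gamma$ that fix $\Gamma_{\mathcal S}$ and send $x$ to $[T_x]$ are compatible. They define $\varphi:\widehat M\to\Gamma$.

**Step 3: the main claim.** *Given a finite-dimensional $E_0$ and $n\in\mathbb N$, there are a finite-dimensional $E\supseteq E_0$, a free factor $P$ of $F_E$, and a homomorphism $\psi:P\to\widehat M$ such that:*

* *(a) $\varphi\psi=\theta_E|_P$;*
* *(b) for every $E$-word $U\in\mathcal S$, we have $U_E\in P$ and $\psi(U_E)=[U]$;*
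* *(c) for every $x\in X_n$, the word $T_x$ is an $E$-word, $(T_x)_E\in P$, and $\psi((T_x)_E)=x$.*

Choose $m\ge\max(n,\dim E_0)$. Let $E$ be spanned by $E_0$, the vectors $\nu(U)$ for $U\in\mathcal D_m$, and the vectors $\nu(T_y)$ for $y\in X_m$. Then
$$\dim E\le m+|\mathcal D_m|+|X_m|<k_m .$$

Fix $y\in X_m$. Suppose that each of the displayed markers $D_{y,1},\dots,D_{y,k_m}$ has an $E$-cut of $T_y$ strictly inside it. Let $V_j$ be the prefix of $T_y$ ending at such a cut in $D_{y,j}$. Then $V_j$ contains $e_{y,j}$, but it contains no letter of the level of $e_{y,i}$ for $i>j$. So $\nu(V_1),\dots,\nu(V_{k_m})\in E$ are linearly independent. This contradicts $\dim E<k_m$.

Hence some marker $D_{y,j}$ lies inside a single atom $B_y$ of $T_y$. This atom has three properties.

* It contains $Z_m$, so $B_y\notin\mathcal S\cup\mathcal N$.
* The levels of $e_{y,j}$ and $f_{y,j}$ each occur exactly once in it. By Lemma 3.1, $B_y\not\equiv B_y^{-1}$. So $B_y$ is essential.
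* The level of $e_{y,j}$ occurs exactly once in all the words $T_z$, $z\in X_m$, taken together. So $B_y^{\pm1}$ occurs exactly once in all their factorizations into atoms.

Take a basis of $F_E$ consisting of essential atoms and containing all the $B_y$. By the third property,
$$(T_y)_E=p_y\,B_y\,q_y,$$
where $p_y$ and $q_y$ involve none of the basis elements $B_z$, $z\in X_m$. Replacing each $B_y$ by $(T_y)_E$ therefore gives another basis.

Let $P_0$ be generated by the essential atoms in $\mathcal S$. None of these was replaced, so
$$P=P_0*F\big((T_y)_E:y\in X_m\big)$$
is a free factor of $F_E$. Define $\psi$ to be $\theta_E:P_0\to\Gamma_{\mathcal S}$ on $P_0$, and put $\psi((T_y)_E)=y$. Property (a) is immediate. Property (b) holds because $\mathcal S$ is closed under subwords.

We prove (c) for $x\in X_i$ by descending induction on $i\le m$. It holds for $i=m$ by definition. Let $i<m$. By the choice of $\mathcal D_m$ and the induction hypothesis, all factors in (5.2) are $E$-words, so $T_x$ is one. The individual letters of $s_i$, the letters $e_{x,j},f_{x,j}$, and $Z_i$ are also $E$-words. Since $\mathcal N$ is full, (3.2) gives
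$$(s_i)_E=1,\qquad (D_{x,j})_E=(Z_i)_E\,(Z_i)_E^{-1}=1 .$$
Thus $(T_x)_E=(W_1)_E\cdots(W_r)_E$. By (b) and induction, this element lies in $P$ and is sent by $\psi$ to $u_1\cdots u_r=x$. The claim is proved.

**Step 4: conclusion.** Any $g\in\widehat M$ can be written as a finite group word in elements $[U]$ with $U\in\mathcal S$ and elements $x\in X_n$, for some $n$. Fix such an expression. For large $E$, let $g_E\in F_E$ be obtained from it by substituting $U_E$ for $[U]$ and $(T_x)_E$ for $x$.

The elements $g_E$ are compatible with the transition maps, and $\theta_E(g_E)=\varphi(g)$. If $g_{E_0}$ is defined and $E,P,\psi$ are given by Step 3, then $g_E\in P$ and $\psi(g_E)=g$.

Suppose $\varphi(g)=1$. By Theorem A, $g_{E_0}=1$ for some $E_0$. Step 3 then gives $g=\psi(g_E)=1$. So $\varphi$ is injective.

Finally, let $K\le\Gamma$ be finitely generated and let $A\subseteq K\cap\varphi(\widehat M)$ be finite. Extend $A$ to a finite generating set of $K$. Lift this set to some $F_{E_0}$, lifting each $\varphi(g)\in A$ to $g_{E_0}$ and using the same $n$ for all of them. Let $K_E$ be generated by the images of the lifts in $F_E$. By (S), after enlarging $E_0$ we may assume that $\theta_E:K_E\to K$ is an isomorphism for all $E\supseteq E_0$.

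Take $E$ and $P$ from Step 3. By (K), the group $\theta_E(K_E\cap P)$ is a free factor of $K$. It contains $A$, and by (a) it lies in $\varphi(\widehat M)$. Lemma 2.1(3) gives $\varphi(\widehat M)\preceq\Gamma$. ∎

## 6. Proofs of Theorem B and Corollary C

**Proof of Theorem B(1).** Let $\Gamma$ and $\lambda$ be as in Section 5. We know that $\Gamma$ is locally free and $|\Gamma|\le\lambda$. If $|\Gamma|<\lambda$, Proposition 5.1 would extend the identity of $\Gamma$ to an embedding $\Gamma*\mathbb Z\to\Gamma$, which is impossible. So $|\Gamma|=\lambda$.

Let $H\preceq L$ with $|H|<\lambda$ and $|L|\le\lambda$, and let $f:H\to\Gamma$ be strong. List $L$ as $\{b_\alpha:\alpha<\lambda\}$, allowing repetitions. By Theorem D and Lemma 2.1(2), there is a continuous ascending chain of local free factors $L_\alpha\preceq L$ such that $L_0=H$, $b_\alpha\in L_{\alpha+1}$, and $L_{\alpha+1}$ is countably generated over $L_\alpha$. For $\alpha<\lambda$,
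$$|L_\alpha|\le|H|+|\alpha|+\aleph_0<\lambda .$$
Extend $f$ along the chain. At successor stages, identify $L_\alpha$ with its image and apply Proposition 5.1. At limit stages, including the final one, take unions; the result is strong by Lemma 2.1(2). ∎

**Proof of Theorem B(2).** Let $\Gamma,\Gamma'$ be saturated of cardinality $\lambda$. Let $f:H\to H'$ be an isomorphism between local free factors of cardinality $<\lambda$, for example the trivial subgroups.

Given $b\in\Gamma$, Theorem D provides $H_1\preceq\Gamma$ that contains $H$ and $b$ and is countably generated over $H$. By saturation of $\Gamma'$, the map $f$ extends to an isomorphism from $H_1$ onto a local free factor of $\Gamma'$. Symmetrically, we can add any element of $\Gamma'$ to the range.

Alternate these steps along enumerations of $\Gamma$ and $\Gamma'$ of length $\lambda$, taking unions at limits. At stage $\alpha<\lambda$, the domain has cardinality at most $|H|+|\alpha|+\aleph_0<\lambda$. The union is an isomorphism $\Gamma\to\Gamma'$ extending $f$. ∎

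To apply Theorem B(1), we need to recognize nontrivial quotients.

**Lemma 6.1.** *Let $\mathcal N$ be full. Suppose that the letters of $U$ have pairwise distinct levels, and that $U$ is not a finite concatenation of words in $\mathcal N$. Then $[U]\ne1$.*

*Proof.* The word $U$ is reduced. For any $E\ni\nu(U)$, some atom of $U$ lies outside $\mathcal N$. This atom has more than one letter, so it is essential by Lemma 3.1. Different atoms of $U$ involve disjoint sets of levels, so they cannot cancel. Thus $U_E\ne1$ for every such $E$, and Theorem A applies. ∎

Apply the lemma to a word $g_0g_1g_2\cdots$, where $g_n$ is a letter of level $n$. It shows that $\pi_1(Y)$ and all the groups $\mathcal A(G_n)$ are nontrivial. By Theorem B(1), they are saturated.

**Proof of Theorem B(3).** If $\lambda^{\aleph_0}=\lambda$ and $|G|=\lambda$, then $\mathcal A(G)$ is saturated of cardinality $\lambda$.

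Conversely, let $\Gamma$ be saturated of cardinality $\lambda$. The free group of rank $\lambda$ embeds strongly in $\Gamma$. By Lemma 2.3(2), the quotient $\Gamma^{\mathrm{ab}}/2\Gamma^{\mathrm{ab}}$ has cardinality $\lambda$. Let $R\subseteq\Gamma$ be a set of representatives for it.

Given a sequence $(r_n)\in R^{\mathbb N}$, choose a countable $H\preceq\Gamma$ containing it. Let $L$ be the ascending union of the groups $H*\langle x_n\rangle$, with $x_n=r_nx_{n+1}^2$. Then $L$ is countable and locally free, and $H\preceq L$. By saturation, the equations $x_n=r_nx_{n+1}^2$ have a solution in $\Gamma$.

The group $\Gamma^{\mathrm{ab}}$ is torsion-free, being a direct limit of free abelian groups. Hence the image of $x_n$ in it determines $r_n$, and then determines the image of $x_{n+1}$. So $x_0$ determines the whole sequence $(r_n)$. Therefore $\lambda^{\aleph_0}\le\lambda$. ∎

**Proof of Corollary C.** The group $\pi_1(Y)$ is saturated of cardinality $\mathfrak c$. Its subgroups are thus locally free of cardinality at most $\mathfrak c$. Conversely, saturation with $H=1$ embeds every such group strongly. The remaining assertions of part 1 follow from Lemma 2.3(2).

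Every archipelago group is saturated, and its cardinality is $\mathfrak c$ when $1<|G_n|\le\mathfrak c$ for all $n$. Part 2 now follows from Theorem B(2). ∎

**Two examples.** Apply Corollary C(1) to the free product of $\mathfrak c$ copies of $\mathbb Q$. This gives a single subgroup of $\pi_1(Y)$ that accounts for both embeddings $\mathbb Q\le\pi_1(Y)$ and $\bigoplus_{\mathfrak c}\mathbb Q\le H_1(Y)$ of [BZ, Corollary 9.2].

Theorem B also applies beyond cones and archipelagos. In case (F), let $\mathcal N$ consist of the reduced words whose order type contains no copy of $\mathbb Q$. A word of order type $\mathbb Q$ with distinct levels satisfies the hypothesis of Lemma 6.1. So the quotient of the Hawaiian earring group by the normal closure of these scattered words is again isomorphic to $\pi_1(Y)$.
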